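\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem*{thmA}{Theorem~\ref{thm:newforms}}
\newtheorem*{thmC}{Theorems~\ref{thm:real} and~\ref{thm:rational}}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\Om}{\mathcal O}
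\newcommand{\q}{\mathfrak q}
\newcommand{\Nq}{\mathrm N\q}
\newcommand{\cyc}{\chi_{\mathrm{cyc}}}

\begin{document}

\title{On endomorphism algebras of congruent abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $f$ and $g$ be newforms of weight two with
  $\dim A_f\le\dim A_g$. We prove that if they are congruent modulo a
  prime larger than an explicit constant depending only on $g$, then
  the endomorphism algebra of $A_f$ embeds Galois equivariantly in that
  of $A_g$. The inequality of dimensions is necessary. This removes the
  hypotheses on coefficient fields, levels, characters and complex
  multiplication from a theorem of Golfieri Madriaga, Pacetti and
  Villagra Torcomian. We extend the result to varieties of $\GL_2$-type
  over all number fields of odd degree. For an arbitrary abelian variety
  $B$ over an arbitrary number field, we prove that $A[p]\simeq B[p]$,
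  with $p$ large in terms of $B$, forces an equivariant embedding
  $\End(A)\otimes\R\to\End(B)\otimes\R$. We also obtain embeddings over
  $\Q$ whenever no non-commutative division algebra is involved.
\end{abstract}

\maketitle

\section*{Introduction}

Let $g$ be a newform of weight $2$ and level $N$. Denote by
$K_g\subset\Qb$ its coefficient field and by $A_g/\Q$ the corresponding
abelian variety, of dimension $[K_g:\Q]$. If $A$ is an abelian variety
over a number field $K$ and $K\subset L\subset\Qb$, we write
$\End^0_L(A)=\End_L(A)\otimes\Q$, omitting the subscript when $L=\Qb$.
For each prime $p$ we fix an inclusion $\Qb\subset\Qb_p$; no constant
below depends on this choice. Two newforms are \emph{congruent modulo
$p$} if their semisimplified residual representations over
$\overline\F_p$ are isomorphic. An \emph{embedding} of algebras is an
injective unital homomorphism.

Golfieri Madriaga, Pacetti and Villagra Torcomian considered in
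\cite{GPV} the newforms $f$ of weight $2$ subject to three conditions:
\begin{enumerate}
\item The fields $K_f$ and $K_g$ are equal.
\item The two forms have the same Nebentypus, and the level of $f$ is
  $N$ times a square-free integer.
\item Neither form has complex multiplication.
\end{enumerate}
Their main result \cite[Theorem 1.4]{GPV} gives a constant $M_g$ such
that, if such an $f$ is congruent to $g$ modulo a prime $p>M_g$, there
is a $\Gal_\Q$-equivariant embedding $\End^0(A_f)\to\End^0(A_g)$. Taking
invariants, one gets $\End^0_L(A_f)\hookrightarrow\End^0_L(A_g)$ for
every $L$. What makes the result useful for Diophantine equations is
that $M_g$ does not depend on the level of $f$.

\vspace{5pt}
\noindent{\bf Question 1:} Which of the three conditions are needed, and
how large must $p$ be?
\vspace{5pt}

None of them is needed. Put $\mu(N)=N\prod_{q\mid N}(1+1/q)$.

\begin{thmA}
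  Let $f$ be any newform of weight $2$ which is congruent to $g$ modulo
  a prime
  \[
    p>(2\mu(N))^{[K_fK_g:\Q]}.
  \]
  Then $K_g\subset K_f$, and there is a $\Gal_\Q$-equivariant embedding
  $\End^0(A_f)\to\End^0(A_g^m)$, where $m=[K_f:K_g]$.
\end{thmA}

It follows (Corollary~\ref{coro:iff}) that for
$p>(2\mu(N))^{[K_g:\Q]^2}$, the conclusion of \cite[Theorem 1.4]{GPV}
holds for a newform $f$ congruent to $g$ \emph{if and only if}
$\dim A_f\le\dim A_g$. For larger $A_f$, the bound in
Theorem~\ref{thm:newforms} has to depend on $\dim A_f$
(Remark~\ref{rem:degree}). The argument does not rely on modularity.
With an inexplicit bound, it applies to all varieties of $\GL_2$-type
over number fields of odd degree, and to many over the remaining number
fields (Theorem~\ref{thm:gl2}).

\vspace{5pt}
\noindent{\bf Question 2:} Does the phenomenon persist for abelian
varieties which are not of $\GL_2$-type?
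\vspace{5pt}

In general the endomorphism algebra is not generated by inner twists,
and a different method is required. Call a semisimple algebra
\emph{split} if it is a product of matrix algebras over commutative
fields.

\begin{thmC}
  Let $B$ be an abelian variety over a number field $K$. There is a
  constant $M_B$ with the following property. If $p>M_B$ and $A/K$ is an
  abelian variety such that the $\Gal_K$-modules $A[p]$ and $B[p]$ have
  isomorphic semisimplifications, then:
  \begin{itemize}
  \item There is a $\Gal_K$-equivariant embedding
    $\End(A)\otimes\R\to\End(B)\otimes\R$.
  \item There is an embedding $\End^0_L(A)\to\End^0_L(B)$ for every $L$
    such that both algebras are split.
  \item If $\End^0_L(B)$ is commutative, such an embedding exists with
    no condition on $A$, and it is equivariant when $L/K$ is Galois.
  \end{itemize}
\end{thmC}

The Galois algebra $\End(A)\otimes\R$ is the invariant used in
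\cite{FKRS} to classify Sato--Tate groups of abelian surfaces. One would
like to replace $\R$ by $\Q$ in all cases, and we do not prove this. The
first case that we cannot settle is that of a fake elliptic curve $B$
and the square $A$ of an elliptic curve. In dimension at most three,
$\End^0_L(A)$ embeds in $\End^0_L(B)$ as soon as $B$ has no quaternionic
surface as a simple factor over $L$ (Corollary~\ref{coro:dim3}).

Here is what the proofs owe to earlier work. As in \cite{GPV}, inner
twists are transferred by turning congruences between traces at small
primes into equalities. We describe inner twists through the map
$\alpha$ of Ribet \cite[\S5]{Rib04} (see also \cite{Rib80}, and
\cite{FFG} for higher rank), and we use his observation that the Brauer
class can be read from the tangent space. That toric reduction excludes
quaternionic multiplication is classical \cite{Rib81}; it was applied to
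Fermat's equation in \cite{SS}. To dispense with condition (2), we show
that a congruence forces semistability at all primes of good reduction
of the fixed variety, including those above $p$
(Proposition~\ref{prop:semistable}). For Question 2, we construct a
homomorphism of algebras with involution modulo $p$, lift it to
characteristic zero, and descend it to $\R$ by the positivity of the
Rosati involution.

Section~\ref{sec:twists} gives a criterion for the existence of an
embedding in terms of inner twists. Section~\ref{sec:cong} collects the
local consequences of a congruence. Section~\ref{sec:gl2} answers
Question 1, and Section~\ref{sec:general} deals with Question 2.

\section{Inner Twists}\label{sec:twists}

Throughout, $K$ is a number field. We use freely Faltings' theorem
\cite{Fal} that $V_\ell(A)$ is a semisimple $\Gal_K$-module with
commutant $\End^0_K(A)\otimes\Q_\ell$.

\begin{defi}
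  An abelian variety $A/K$ is \emph{of $\GL_2$-type with field $E$} if
  $E\subset\End^0_K(A)$ is a field of degree $\dim A$ which is its own
  centralizer in $\End^0_K(A)$, and $\Lie(A)$ is free over
  $E\otimes_\Q K$. It has \emph{no complex multiplication} (no CM) if
  $E$ is also its own centralizer in $\End^0(A)$.
\end{defi}

If $K$ has a real place, the conditions on the centralizer in
$\End^0_K(A)$ and on $\Lie(A)$ are automatic. Indeed, the subspace $H^+$
of $H_1(A(\CC),\Q)$ fixed by complex conjugation is then an $E$-line,
and $H^+\otimes\R=\Lie(A)\otimes_K\R$ is a faithful
$\End^0_K(A)$-module. The following facts are standard.

\begin{enumerate}
\item The variety $A$ is isogenous over $K$ to a power of a simple
  variety, as the center of $\End^0_K(A)$ lies in $E$.

\item The space $V_\ell(A)\otimes\Qb_\ell$ is the sum of irreducible
  two-dimensional representations $\rho^\tau_{A,\ell}$ indexed by the
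  embeddings $\tau:E\to\Qb$. There is a character of finite order
  $\varepsilon_A:\Gal_K\to E^\times$ such that
  $\det\rho^\tau_{A,\ell}=\tau(\varepsilon_A)\cyc$. See \cite{Rib76} and
  the proof of \cite[Lemma 3.1]{Rib04}; the freeness of $\Lie(A)$ says
  that all Hodge--Tate weights of the determinant are those of $\cyc$.

\item Let $\q$ be a prime of $K$. The semistable reduction of $A$ above
  $\q$ is either an abelian variety or a torus, since $E$ acts on the
  rational cocharacter group of its toric part. Let $w$ be an element of
  degree $k\ge0$ of the Weil group $W_\q$, arithmetic Frobenius elements
  having degree $1$. There is $t_A(w)\in\Om_E$ such that
  \begin{equation}\label{eq:trace}
    \Tr\rho^\tau_{A,\ell}(w)=\tau(t_A(w)),\qquad
    |\tau(t_A(w))|\le 1+\Nq^k
  \end{equation}
  for all $\tau$ and all $\ell$ prime to $\q$. In the abelian case, $w$
  acts through an endomorphism of the reduction commuting with $E$, and
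  its eigenvalues have absolute value $\Nq^{k/2}$ \cite{ST,Rib76}. In
  the toric case its eigenvalues are $\tau(\zeta)$ and
  $\tau(\zeta)\Nq^k$ for a root of unity $\zeta\in E$ \cite{SGA7}.

\item If $E'/E$ is finite, then $A\otimes_EE'\sim A^{[E':E]}$ is of
  $\GL_2$-type with field $E'$. It has the same $\varepsilon_A$ and
  $t_A$, and it has no CM if $A$ has none.
\end{enumerate}

\begin{defi}
  A \emph{twisting pair} $(F,\alpha)$ consists of a subfield
  $F\subset E$ and a homomorphism $\alpha:\Gal_K\to E^\times/F^\times$
  with open kernel. Two embeddings $\tau,\tau'$ of $E$ which agree on
  $F$ define a character
  $\chi_{\tau,\tau'}=\tau(\alpha)/\tau'(\alpha)$ of finite order. The
  pair is \emph{admissible} for $A$ if
  \[
    \rho^\tau_{A,\ell}\simeq\rho^{\tau'}_{A,\ell}\otimes\chi_{\tau,\tau'}
  \]
  for all such $\tau,\tau'$.
\end{defi}

By \eqref{eq:trace} and Chebotarev's theorem, admissibility does not
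depend on $\ell$. To a twisting pair we attach the algebra
\[
  R_A(F,\alpha)=\{x\in\End^0(A): x\text{ commutes with }F,\
  {}^\sigma x=\alpha(\sigma)x\alpha(\sigma)^{-1}
  \text{ for all }\sigma\in\Gal_K\}.
\]
It contains $E$ and is stable under $\Gal_K$. It is defined whether or
not $A$ has CM.

\begin{lemma}\label{lemma:csa}
  We have $\dim_FR_A(F,\alpha)\le[E:F]^2$, with equality if and only if
  $(F,\alpha)$ is admissible for $A$. In that case $R_A(F,\alpha)$ is a
  central simple $F$-algebra of index at most $2$.
\end{lemma}

\begin{proof}
  Put $R=R_A(F,\alpha)$ and $r=[E:F]$. By Faltings' theorem,
  $R\otimes\Qb_\ell$ is the commutant in
  $\End(V_\ell(A)\otimes\Qb_\ell)$ of $F$ and the operators
  $\alpha(\sigma)^{-1}\sigma$. Therefore
  \[
    R\otimes\Qb_\ell=\bigoplus_{\tau|_F=\tau'|_F}
    \Hom_{\Gal_K}(\rho^{\tau'}_{A,\ell}\otimes\chi_{\tau,\tau'},
    \rho^\tau_{A,\ell}).
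  \]
  Each summand is either zero or a line spanned by an isomorphism, which
  proves the first assertion. If no summand vanishes, the algebra is a
  product of copies of $M_r(\Qb_\ell)$, one for each embedding of $F$.
  Hence $R$ is central simple over $F$. If its index is $t$, a simple
  $R$-module has $F$-dimension $rt$. Since $H_1(A(\CC),\Q)$ has
  $F$-dimension $2r$, we get $t\mid2$.
\end{proof}

The next lemma is a variant of \cite[Theorem 5.6]{Rib04}.

\begin{lemma}\label{lemma:lie}
  Let $A$ and $B$ be of $\GL_2$-type with the same field $E$. If
  $(F,\alpha)$ is admissible for both, then
  $R_A(F,\alpha)\otimes_\Q K\simeq R_B(F,\alpha)\otimes_\Q K$ as
  $F\otimes_\Q K$-algebras.
\end{lemma}

\begin{proof}
  Put $R=R_A(F,\alpha)$ and identify $\Lie(A)$ with $E\otimes_\Q K$. The
  action on the tangent space over $\Qb$ gives a homomorphism
  \[
    \iota:R\otimes_\Q\Qb\to\End_F(E)\otimes_\Q\Qb.
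  \]
  It is bijective, because over each factor of $F\otimes_\Q\Qb$ both
  sides are central simple of the same dimension. For $\sigma\in\Gal_K$
  we have
  \[
    (1\otimes\sigma)\,\iota(x\otimes c)=\iota({}^\sigma x\otimes\sigma c)
    =\alpha(\sigma)\,\iota(x\otimes\sigma c)\,\alpha(\sigma)^{-1}.
  \]
  So $\iota$ identifies $R\otimes_\Q K$ with the algebra of those $y$
  satisfying $(1\otimes\sigma)y=\alpha(\sigma)y\alpha(\sigma)^{-1}$ for
  all $\sigma$. This algebra depends only on $E$, $F$ and $\alpha$.
\end{proof}

\begin{lemma}\label{lemma:toric}
  Suppose that $A$ has toric reduction at some prime. Then $A$ has no
  CM, and there is a pair $(F,\alpha)$ admissible for $A$ such that
  $\End^0(A)=R_A(F,\alpha)\simeq M_{[E:F]}(F)$.
\end{lemma}

\begin{proof}
  The algebra $\End^0(A)$ acts faithfully on the rational cocharacter
  group of the torus, which is an $E$-line. This module is simple, and
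  its commutant is a subfield $F$ of $E$. By the density theorem
  $\End^0(A)\simeq\End_F(E)$, an algebra in which $E$ is its own
  centralizer. Each $\sigma\in\Gal_K$ fixes $E$ pointwise, so by
  Skolem--Noether it acts as conjugation by a unique
  $\alpha(\sigma)\in E^\times/F^\times$. Thus $\End^0(A)=R_A(F,\alpha)$,
  and the pair is admissible by Lemma~\ref{lemma:csa}.
\end{proof}

We say that a variety $B/K$ of $\GL_2$-type satisfies \emph{condition
$(\ast)$} if one of the following holds:
\begin{itemize}
\item[(a)] The degree $[K:\Q]$ is odd.
\item[(b)] The variety $B$ has no CM, and $K$ has a place of odd local
  degree above each place $v$ of $\Q$ for which $\End^0(B)\otimes\Q_v$
  is not split.
\end{itemize}
For instance, (b) holds over every $K$ if $B$ has no CM and $\End^0(B)$
is split.

\begin{prop}\label{prop:criterion}
  Let $A$ and $(F,\alpha)$ be as in Lemma~\ref{lemma:toric}. Let $B$ be
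  of $\GL_2$-type with the same field $E$, and suppose that it satisfies
  $(\ast)$. If $(F,\alpha)$ is admissible for $B$, there is a
  $\Gal_K$-equivariant embedding $\End^0(A)\to\End^0(B)$ which is the
  identity on $E$. If $B$ has no CM, its image is the centralizer of
  $F$.
\end{prop}

\begin{proof}
  Let $R=R_B(F,\alpha)$. By the three lemmas, $R$ is a central simple
  $F$-algebra of index at most $2$, and it is split by every factor of
  $F\otimes_\Q K$.

  Suppose for a moment that $B$ has no CM. Then the center $F_B$ of
  $\End^0(B)$ is a subfield of $E$, and $\End^0(B)$ is central simple of
  dimension $[E:F_B]^2$ over it. As $F_B$ is central in $R$, it lies in
  $F$. By the double centralizer theorem, the centralizer of $F$ has
  dimension $[E:F]^2$ over $F$ and is Brauer equivalent to
  $\End^0(B)\otimes_{F_B}F$. It contains $R$, so it equals $R$.

  We claim that $R$ is split. In case (a), some factor of
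  $F\otimes_\Q K$ has odd degree over $F$, and the claim follows. In
  case (b), let $u$ be a place of $F$ above a place $v$ of $\Q$. If
  $\End^0(B)\otimes\Q_v$ is split, so is $R\otimes_FF_u$ by the previous
  paragraph. Otherwise some factor of $F_u\otimes_\Q K$ has odd degree
  over $F_u$, and again $R\otimes_FF_u$ is split. The claim follows from
  the local-global principle for the Brauer group.

  Hence $\End^0(A)\simeq R$ as $F$-algebras. By Skolem--Noether the
  isomorphism can be taken to be the identity on $E$. It is then
  equivariant, because $\sigma$ acts on both sides as conjugation by
  $\alpha(\sigma)$.
\end{proof}

\section{Congruences and Reduction Types}\label{sec:cong}

In this section $B$ is an abelian variety over $K$, and $S$ is its set
of primes of bad reduction. The first result concerns arbitrary abelian
varieties. We use the following theorem of Raynaud
\cite[Corollaire 3.3.6]{Ray}: over a discrete valuation ring of mixed
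characteristic $(0,p)$ and absolute ramification index less than $p-1$,
the generic fiber functor is fully faithful on finite flat commutative
group schemes of $p$-power order.

\begin{prop}\label{prop:semistable}
  Let $A/K$ be an abelian variety of dimension $n$, let
  $E\subset\End^0_K(A)$ be a number field, and let $p>9^n$ be a prime
  unramified in $K$. Suppose that, for some embedding $E\to\Qb_p$, every
  Jordan--H\"older factor of the reduction of
  $V_p(A)\otimes_{E\otimes\Q_p}\Qb_p$ occurs in
  $B[p]\otimes\overline\F_p$. Then $A$ is semistable at every prime
  $\q\notin S$.
\end{prop}

\begin{proof}
  After an isogeny, $\Om_E$ acts on $A$. Let $\lambda\mid p$ be the
  prime of $E$ given by the embedding. The hypothesis implies that every
  Jordan--H\"older factor of the $\F_p[\Gal_K]$-module $A[\lambda]$
  occurs in $B[p]$.

  Let $K_0$ be the completed maximal unramified extension of $K_\q$, and
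  $I$ its absolute Galois group. Put $K_1=K_0(A[3])$ if $\q\nmid3$, and
  $K_1=K_0(A[4])$ otherwise. Then $A$ is semistable over $K_1$
  \cite[Proposition 4.7]{SGA7}. Since $p>9^n$, the group
  $\Phi=\Gal(K_1/K_0)$ has order prime to $p$. If $\q\mid p$, the
  extension is therefore tame, so $\Phi$ is a cyclic subgroup of
  $\GL_{2n}(\F_3)$. In that case the absolute ramification index of
  $K_1$ is $|\Phi|\le9^n-1<p-1$.

  Let $\mathcal G$ be the identity component of the N\'eron model over
  $\Om_{K_1}$, and $G$ its special fiber. The group $\Phi$ acts
  semilinearly on $\mathcal G$ and trivially on the residue field. Hence
  it acts on the semi-abelian variety $G$ by automorphisms commuting
  with $\Om_E$. We show that this action is trivial.

  Let $\mathcal H$ be the $\lambda$-primary component of the finite part
  of $\mathcal G[p]$. It is finite, flat and $\Phi$-stable, and its
  special fiber $H$ is the $\lambda$-primary component of $G[p]$. Its
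  generic fiber is an $I$-submodule of $A[\lambda^\infty]$. Take a
  composition series of this $\F_p[I]$-module and pass to schematic
  closures in $\mathcal H$. The generic fiber of a graded piece
  $\mathcal P$ is, as an $I$-module, a subquotient of $B[p]$. Since
  $\q\notin S$, it extends to a finite flat group scheme $\mathcal P_0$
  over $\Om_{K_0}$. The identification of generic fibers extends to an
  isomorphism $\mathcal P\simeq\mathcal P_0\otimes\Om_{K_1}$. This
  follows from Raynaud's theorem if $\q\mid p$, and from the fact that
  both groups are \'etale otherwise. The isomorphism commutes with
  $\Phi$, since it does so generically. Thus $\Phi$ acts trivially on
  the special fiber of $\mathcal P$. Each $u\in\Phi$ is therefore
  unipotent in the $\F_p$-algebra $\End(H)$. Having order prime to $p$,
  it acts trivially on $H$.

  Let $u\in\Phi$ have order $r$, and consider the $\Om_E$-stable
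  semi-abelian subvariety $C=(u-1)G$. The endomorphism
  $1+u+\dots+u^{r-1}$ kills $C$ and is multiplication by $r$ on $H$, so
  $C\cap H=0$ as a group scheme. Hence a generator $x$ of a positive
  power of $\lambda$ has trivial kernel on $C$, and is an automorphism
  of $C$. As $\End(C)$ is finitely generated over $\Z$ and $x^{-1}$ is
  not an algebraic integer, $C=0$.

  It follows that, for $\ell$ prime to $\q$, the group $I$ acts
  trivially on the subspace $V^f=V_\ell(G)$ of $V=V_\ell(A)$. By the
  orthogonality theorem \cite[\S\S2--3]{SGA7}, $V/V^f$ is the Tate twist
  of the dual of a subspace of $V^f$. So $I$ acts unipotently on $V$,
  and $A$ is semistable at $\q$.
\end{proof}

Two varieties of $\GL_2$-type with the same field $E\subset\Qb$ are
\emph{congruent modulo $p$} if their $p$-adic representations attached
to the inclusion $E\subset\Qb$ have isomorphic semisimplified
reductions.

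\begin{lemma}\label{lemma:small}
  Let $A$ and $B$ be of $\GL_2$-type with the same field $E$, of degree
  $n$. Suppose that they are congruent modulo a prime $p>9^n$ which is
  unramified in $K$. Then:
  \begin{enumerate}
  \item $\varepsilon_A=\varepsilon_B$, and $A$ is semistable outside $S$.
  \item If $(2\Nq+2)^n<p$, then $t_A(w)=t_B(w)$ for all $w\in W_\q$ of
    degree $0$ or $1$.
  \item If $(F,\alpha)$ is admissible for $A$, then each
    $\chi=\chi_{\tau,\tau'}$ is unramified outside $S$, and for all $w$
    as in $(2)$ we have
    \[
      \tau(\varepsilon_B)=\chi^2\,\tau'(\varepsilon_B),\qquad
      \tau(t_B(w))=\chi(w)\,\tau'(t_B(w)).
    \]
  \end{enumerate}
\end{lemma}

\begin{proof}
  The characters $\varepsilon_A$ and $\varepsilon_B$ are congruent, and
  the roots of unity in $E$ have order prime to $p$. Together with
  Proposition~\ref{prop:semistable}, this gives (1). The norm of
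  $t_A(w)-t_B(w)\in\Om_E$ is divisible by $p$, and by \eqref{eq:trace}
  its absolute value is at most $(2\Nq+2)^n$. This gives (2). If
  $\q\notin S$ and $\ell$ is prime to $\q$, inertia at $\q$ is unipotent
  in both $\rho^{\tau'}_{A,\ell}$ and
  $\rho^\tau_{A,\ell}\simeq\rho^{\tau'}_{A,\ell}\otimes\chi$. So $\chi$
  is unramified at $\q$. The identities in (3) hold for $A$, hence for
  $B$ by (1) and (2).
\end{proof}

We also need the following form of the Tate conjecture modulo $p$.

\begin{thm}[Masser--W\"ustholz \cite{MW}]\label{thm:MW}
  Let $c\ge1$. For all $p$ larger than a constant depending only on
  $B/K$ and $c$, and all extensions $L/K$ of degree at most $c$, the
  $\Gal_L$-module $B[p]$ is semisimple and
  $\End_{\Gal_L}(B[p])=\End_L(B)\otimes\F_p$.
\end{thm}

Its next two consequences are well known.

\begin{lemma}\label{lemma:finite}
  Let $n\ge1$. The following statements hold for $p$ large in terms of
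  $B/K$ and $n$.
  \begin{enumerate}
  \item The irreducible constituents of $V_p(B)\otimes\Qb_p$ have
    irreducible reductions, and non-isomorphic constituents have
    non-isomorphic reductions.
  \item Let $C/K$ be a simple abelian variety of dimension at most $n$
    with good reduction outside $S$. If $C[p]$ and $B[p]$ have a common
    Jordan--H\"older factor, then $C$ is an isogeny factor of $B$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For large $p$ we have
  $\End_K(B)\otimes\overline\Z_p\simeq\prod_jM_{m_j}(\overline\Z_p)$,
  and accordingly
  $T_p(B)\otimes\overline\Z_p=\bigoplus_j\Lambda_j^{m_j}$. By
  Theorem~\ref{thm:MW}, the reduction of this module is semisimple with
  commutant $\prod_jM_{m_j}(\overline\F_p)$. This proves (1).

  By \cite[Satz 5]{Fal}, the varieties $C$ in (2) lie in finitely many
  isogeny classes. The Jordan--H\"older factors of $C[p]$ depend only on
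  the class. For each class with $\Hom_K(C,B)=0$, Theorem~\ref{thm:MW}
  applied to $B\times C$ excludes a common factor when $p$ is large.
\end{proof}

\section{Applications to Abelian Varieties of $\GL_2$-type}\label{sec:gl2}

\subsection{The case of newforms}

For a newform $h$ of weight $2$, the variety $A_h$ is of $\GL_2$-type
with field $K_h$, and $\varepsilon_{A_h}$ is the Nebentypus of $h$. We
write $t_h$ for $t_{A_h}$.

\begin{lemma}\label{lemma:sturm}
  Let $h$ and $h'$ be newforms of weight $2$ with the same Nebentypus.
  Suppose that $h$ has level $N$, and that every prime dividing the
  level of $h'$ divides $N$. If $t_h(w)=t_{h'}(w)$ for all primes
  $q<\mu(N)$ and all $w\in W_q$ of degree $0$ or $1$, then $h=h'$.
\end{lemma}

\begin{proof}
  Let $q<\mu(N)$ and $\ell\ne q$. The two $\ell$-adic representations
  have the same determinant. The Cayley--Hamilton relation for an
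  element of degree $1$ then shows that their traces agree on all of
  $W_q$. The monodromy operator is non-zero exactly in the toric case,
  that is, when the eigenvalues of an element of degree $1$ have
  different absolute values. So the two Frobenius-semisimple
  Weil--Deligne representations are isomorphic. By local-global
  compatibility \cite{Car}, the forms have the same conductor exponent
  and the same Euler factor at $q$.

  This applies to all $q\mid N$, so $h'$ has level $N$. Moreover
  $a_k(h)=a_k(h')$ for all $k<\mu(N)$. A non-zero form of weight $2$ on
  $\Gamma_0(N)$ with character vanishes at infinity to order at most
  $\mu(N)/6$, hence $h=h'$.
\end{proof}

\begin{thm}\label{thm:newforms}
  Let $f$ and $g$ be newforms of weight $2$, let $N$ be the level of
  $g$, and put $n=[K_fK_g:\Q]$. Suppose that $f$ and $g$ are congruent
  modulo a prime $p>(2\mu(N))^n$. Then $K_g\subset K_f$, and there is a
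  $\Gal_\Q$-equivariant embedding
  \[
    \psi:\End^0(A_f)\to\End^0(A_g^m),\qquad m=[K_f:K_g].
  \]
  Moreover:
  \begin{enumerate}
  \item If $g$ has no CM, the image of $\psi$ is the centralizer of
    $\psi(F)$, where $F$ is the center of $\End^0(A_f)$.
  \item The two forms have the same Nebentypus, and the level of $f$ is
    $N$ times a square-free integer prime to $N$.
  \item If $f\ne g$, then $f$ has no CM and $\End^0(A_f)$ is split.
  \end{enumerate}
\end{thm}

\begin{proof}
  Put $E=K_fK_g$, $A=A_f\otimes_{K_f}E$ and $B=A_g\otimes_{K_g}E$. As
  $N\ge11$, we have $p>9^n$, and Lemma~\ref{lemma:small} applies. So $f$
  and $g$ have the same Nebentypus, $A_f$ is semistable at the primes
  not dividing $N$, and $t_f(w)=t_g(w)$ for all $q<\mu(N)$ and all
  $w\in W_q$ of degree $0$ or $1$. The first paragraph of the proof of
  Lemma~\ref{lemma:sturm} now gives (2).

  Let $s\in\Gal_\Q$ fix $K_f$. It fixes the Nebentypus of $g$ and the
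  numbers $t_g(w)$ just considered, so $s(g)=g$ by
  Lemma~\ref{lemma:sturm}. Hence $K_g\subset K_f$, $A=A_f$ and
  $B\sim A_g^m$.

  If $f=g$ we take $\psi$ to be the identity. Suppose that $f\neq g$. By
  Lemma~\ref{lemma:sturm}, the level of $f$ has a prime factor not
  dividing $N$. At this prime the reduction of $A_f$ is bad and
  semistable, hence toric. Lemma~\ref{lemma:toric} gives (3), together
  with a pair $(F,\alpha)$.

  Let $\tau,\tau'$ be embeddings of $E$ which agree on $F$. By
  Lemma~\ref{lemma:small}(3), the newforms $h=\tau(g)$ and
  $h'=\tau'(g)\otimes\chi_{\tau,\tau'}$ satisfy the hypotheses of
  Lemma~\ref{lemma:sturm}, so they are equal. Thus $(F,\alpha)$ is
  admissible for $B$. Condition $(\ast)$ always holds over $\Q$, and
  Proposition~\ref{prop:criterion} gives $\psi$ and (1).
\end{proof}

\begin{coro}\label{coro:iff}
  Let $g$ be a newform of weight $2$ and level $N$, and put
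  $M_g=(2\mu(N))^{[K_g:\Q]^2}$. For a newform $f$ of weight $2$
  congruent to $g$ modulo a prime $p>M_g$, the following are equivalent:
  \begin{enumerate}
  \item $\dim A_f\le\dim A_g$.
  \item There is a $\Gal_\Q$-equivariant embedding
    $\End^0(A_f)\to\End^0(A_g)$.
  \item For every $L$ there is an embedding
    $\End^0_L(A_f)\to\End^0_L(A_g)$.
  \end{enumerate}
\end{coro}

\begin{proof}
  If (1) holds, then $[K_fK_g:\Q]\le[K_g:\Q]^2$, so the theorem applies,
  and necessarily $m=1$. Taking $\Gal_L$-invariants shows that (2)
  implies (3). For $L=\Q$, (3) gives an embedding $K_f\to K_g$, whence
  (1).
\end{proof}

The next consequence is the one relevant to Frey $\Q$-curves. It should
be compared with \cite[Proposition 2.3]{GPV}, where $K_f=K_g$ is a
hypothesis.

\begin{coro}
  In the situation of Theorem~\ref{thm:newforms}, suppose that $g$ has
  no CM and that $A_f$ is isogenous over $\Qb$ to a power of an elliptic
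  curve without CM. Then $K_f=K_g$ and $\psi$ is an isomorphism.
\end{coro}

\begin{proof}
  Here $F=\Q$, so $\psi$ is surjective. Taking $\Gal_\Q$-invariants
  gives $K_f\simeq M_m(K_g)$, hence $m=1$.
\end{proof}

\begin{remark}\label{rem:degree}
  For no $g$ can the bound in Theorem~\ref{thm:newforms} be made
  independent of $n$. Let $p$ be large, let $\theta$ be a Dirichlet
  character of order $p$ and conductor prime to $N$, and put
  $f=g\otimes\theta$. Then $f$ is congruent to $g$ modulo $p$. Choose
  $s\in\Gal_\Q$ fixing $K_g$ and moving $\zeta_p$. We have
  $s(f)=f\otimes s(\theta)\theta^{-1}$, so by Faltings' theorem a
  character of order $p$ occurs in $\End^0(A_f)\otimes\Qb_\ell$. But
  $\Gal_\Q$ acts on all the algebras $\End^0(A_g^m)$ through one finite
  group. Hence there is no equivariant embedding, for any $m$.
\end{remark}

\begin{remark}
  We do not prove that $\psi$ is always surjective. If $g$ has CM or
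  $\End^0(A_g)$ is not split, part (3) shows that surjectivity is
  equivalent to $f=g$, which is a statement of Frey--Mazur type.
\end{remark}

\subsection{Other base fields}

\begin{thm}\label{thm:gl2}
  Let $B/K$ be a simple abelian variety of $\GL_2$-type satisfying
  $(\ast)$, and let $n\ge1$. There is a constant $M$, depending only on
  $B/K$ and $n$, with the following property. Let $A/K$ be of
  $\GL_2$-type and of dimension at most $n$, and suppose that $A[p]$ and
  $B[p]$ have a common Jordan--H\"older factor for some $p>M$. Then
  $m=\dim A/\dim B$ is an integer, and there is a $\Gal_K$-equivariant
  embedding $\End^0(A)\to\End^0(B^m)$.
\end{thm}

\begin{proof}
  Let $E_A$ and $E_B$ be the fields of $A$ and $B$, and let $S$ be the
  set of bad primes of $B$. Consider the triples $(\tau,\tau',\chi)$,
  where $\tau,\tau'$ are embeddings of $E_B$ and $\chi$ is a character
  unramified outside $S$ with
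  $\tau(\varepsilon_B)=\chi^2\tau'(\varepsilon_B)$. The order of $\chi$
  is bounded, so there are finitely many triples. Whenever the identity
  \begin{equation}\label{eq:test}
    \tau(t_B(\Frob_\q))=\chi(\Frob_\q)\,\tau'(t_B(\Frob_\q))
  \end{equation}
  fails for some $\q\notin S$, choose one such $\q$. This produces a
  finite set of primes $T$ depending only on $B$.

  Let $p$ be large. By Lemma~\ref{lemma:finite}(1), the
  Jordan--H\"older factors of $B[p]\otimes\overline\F_p$ are the
  reductions of the $\rho^\tau_{B,p}$. One of them occurs in
  $A[p]\otimes\overline\F_p$, and being two-dimensional it is the
  reduction of some $\rho^{\tau'}_{A,p}$. Use these two embeddings to
  view $E_A$ and $E_B$ inside $\Qb$, and put $E=E_AE_B$, a field of
  degree at most $n\dim B$. Then $A'=A\otimes_{E_A}E$ and
  $B'=B\otimes_{E_B}E$ are congruent modulo $p$. We take $M$ so large
  that Lemma~\ref{lemma:small} applies to them and to every $\q\in T$.
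  In particular $A$ is semistable outside $S$.

  If $A$ has good reduction outside $S$, its simple factor is isogenous
  to $B$ by Lemma~\ref{lemma:finite}(2). Then $A\sim B^m$ and we are
  done. Otherwise $A'$ has toric reduction at some prime; let
  $(F,\alpha)$ be the pair given by Lemma~\ref{lemma:toric}. By
  Lemma~\ref{lemma:small}(3), each
  $(\tau|_{E_B},\tau'|_{E_B},\chi_{\tau,\tau'})$ is one of our triples
  and satisfies \eqref{eq:test} on $T$. By the choice of $T$, it
  satisfies \eqref{eq:test} for all $\q\notin S$. So $(F,\alpha)$ is
  admissible for $B'$, and Proposition~\ref{prop:criterion} gives an
  equivariant embedding
  \[
    \psi:M_a(\End^0(A))=\End^0(A')\to\End^0(B'),\qquad a=[E:E_A].
  \]
  The images of the matrix units $e_{ij}$ are defined over $K$. Hence
  $\psi(e_{11})$ cuts out a factor $B''$ of $B'$ over $K$ with
  $(B'')^a\sim B'$, and $\psi$ restricts to an equivariant embedding
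  $\End^0(A)\to\End^0(B'')$. Finally $\dim B''=\dim A$, and $B''$ is
  isogenous to a power of $B$ because $B$ is simple.
\end{proof}

\section{Arbitrary Abelian Varieties}\label{sec:general}

From now on $B/K$ is any abelian variety, and $A/K$ is an abelian
variety such that
\begin{equation}\label{eq:cong}
  A[p]^{\mathrm{ss}}\simeq B[p]^{\mathrm{ss}}
\end{equation}
as $\Gal_K$-modules. The words ``large'' and ``bounded'' refer to
constants depending only on $B/K$.

\subsection{Real endomorphism algebras}

Fix a polarization of $B$ over $K$, and choose any polarization of $A$
over $K$. We denote both Rosati involutions by $\dagger$. They commute
with the Galois action.

We use the following result of Serre \cite[Theorem 5.1.4]{Ser}. Let
$\Lambda$ be an algebra with involution over a discrete valuation ring.
Let $V$ be a $\Lambda$-module of finite dimension over the fraction
field, with a $\Lambda$-stable lattice and a non-degenerate alternating
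form compatible with the involution. Then the semisimplified reduction
of $V$ also carries such a form.

\begin{prop}\label{prop:complex}
  If $p$ is large and \eqref{eq:cong} holds, there is an embedding
  $\End(A)\otimes\CC\to\End(B)\otimes\CC$ commuting with $\Gal_K$ and
  with $\dagger$.
\end{prop}

\begin{proof}
  All endomorphisms of $A$ and $B$ are defined over $L=K(A[3],B[3])$
  \cite{Sil}, a field of bounded degree. The group
  $\Delta=\Gal(L/K)\times\Z/2\Z$ acts on $\End^0(A)$ and $\End^0(B)$,
  the second factor through $\dagger$. We take $p$ so large that it
  divides neither $|\Delta|$ nor the degree of the polarization of $B$,
  and that Theorem~\ref{thm:MW} applies to $B$ over $K$ and over $L$.

  Let $\Omega$ be a finite extension of $\Q_p$ such that
  $\End(A)\otimes\Omega\simeq\prod_iM_{n_i}(\Omega)$. Denote by $\Om$
  its ring of integers and by $k$ its residue field. We enlarge $\Omega$
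  when necessary. The order $\mathcal B=\End(B)\otimes\Om$ is stable
  under $\Delta$. We have no control on $\End(A)\otimes\Om$, so we
  replace it by a better order. The maximal orders of
  $\End(A)\otimes\Omega$ are the vertices of the product of the
  Bruhat--Tits buildings of the groups $\mathrm{PGL}_{n_i}$. The finite
  group $\Delta$ acts on this product and has a fixed point
  \cite[\S3.2]{BT}, so it fixes the barycenter of a facet. This
  barycenter becomes a vertex after a suitable ramified extension of
  $\Omega$. We thus obtain a $\Delta$-stable order
  $\mathcal A\simeq\prod_iM_{n_i}(\Om)$.

  The skew group ring $\Lambda=\mathcal A\rtimes\Gal_K$ acts on
  $V=V_p(A)\otimes_{\Q_p}\Omega$ and preserves the lattice
  $\mathcal A\cdot T_p(A)$. The Weil pairing on $V$ is compatible with
  the involution $x\sigma\mapsto\cyc(\sigma)\sigma^{-1}x^\dagger$. By
  Serre's theorem, the semisimplified reduction $\overline V$ of the
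  $\Lambda$-module $V$ has a compatible non-degenerate alternating form
  $b$.

  The normal subgroup $\Gal_L$ commutes with $\mathcal A$, so the
  $\Gal_L$-socle of any $\Lambda$-submodule of $\overline V$ is
  $\Lambda$-stable. Hence $\overline V$ is semisimple over $\Gal_L$, and
  also over $\Gal_K$, since $p\nmid[L:K]$. Its Jordan--H\"older factors
  are those of $A[p]\otimes k$. By \eqref{eq:cong}, we may therefore
  identify $\overline V$ with $B[p]\otimes k$ as a $\Gal_K$-module.

  Let $e$ be the Weil pairing on $B[p]\otimes k$, and write
  $b(v,v')=e(uv,v')$. The operator $u$ is invertible, self-adjoint for
  $e$, and commutes with $\Gal_K$. As $p$ is odd, after enlarging $k$ we
  have $u=s^2$ with $s\in k[u]$. Then $b(v,v')=e(sv,sv')$. Composing the
  identification with $s$, we may assume that $b=e$. The action of
  $\mathcal A$ on $\overline V$ now gives a $\Delta$-equivariant
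  homomorphism
  \[
    \overline\psi:\mathcal A\otimes k\to
    \End_{\Gal_L}(B[p]\otimes k)=\mathcal B\otimes k.
  \]
  It kills no non-zero central idempotent of $\mathcal A$, because such
  an idempotent cuts out a non-zero direct summand of the lattice.

  Let $X$ be the $\Om$-scheme of unital algebra homomorphisms
  $\mathcal A\to\mathcal B$. It is smooth, since systems of matrix units
  lift modulo nilpotent ideals. The group $\Delta$ acts on $X$ by
  conjugation and its order is invertible in $\Om$, so the fixed scheme
  $X^\Delta$ is smooth as well \cite[Proposition 3.4]{Edi}. By Hensel's
  lemma, $\overline\psi$ lifts to a $\Delta$-equivariant homomorphism
  $\psi:\mathcal A\to\mathcal B$. It kills no non-zero central
  idempotent, so $\psi\otimes\Omega$ is injective. It remains to extend
  scalars along any field embedding $\Omega\to\CC$.
\end{proof}

\begin{thm}\label{thm:real}
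  If $p$ is large and \eqref{eq:cong} holds, there is an embedding
  \[
    \End(A)\otimes\R\to\End(B)\otimes\R
  \]
  commuting with $\Gal_K$ and with the Rosati involutions.
\end{thm}

\begin{proof}
  Let $\psi$ be given by Proposition~\ref{prop:complex}. On the two
  complex algebras put $x^*=\overline x^{\,\dagger}$, where the bar is
  complex conjugation on the coefficients. Rosati involutions are
  positive, so both algebras become finite-dimensional $C^*$-algebras.
  The Galois action and $\dagger$ commute with $*$, hence preserve
  unitary elements and positive definite elements.

  Let $U$ be the unitary group of $\End(A)\otimes\CC$. It is compact and
  spans the algebra. Using its Haar measure, define
  \[
    h=\int_U\psi(u)^*\psi(u)\,du,\qquad h'=(h^\dagger)^{-1}.
  \]
  The element $h$ is positive definite, is fixed by $\Gal_K$, and
  satisfies $v^*hv=h$ for all $v\in\psi(U)$. The same is true of $h'$,
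  since $\psi(U)$ is stable under $v\mapsto(v^\dagger)^{-1}$. The
  equation
  \begin{equation}\label{eq:mean}
    zh^{-1}z=h'
  \end{equation}
  has a unique positive definite solution, namely
  $z=h^{1/2}(h^{-1/2}h'h^{-1/2})^{1/2}h^{1/2}$. The Galois conjugates of
  $z$ are solutions too. So is $v^*zv$ for $v\in\psi(U)$, because
  $vh^{-1}v^*=h^{-1}$. So is $(z^\dagger)^{-1}$, because applying
  $\dagger$ to \eqref{eq:mean} gives $z^\dagger h'z^\dagger=h^{-1}$. All
  these elements are therefore equal to $z$.

  The positive square root $y$ of $z$ is then fixed by $\Gal_K$ and
  satisfies $y^\dagger=y^{-1}$. Hence $\psi'=y\psi y^{-1}$ still
  commutes with $\Gal_K$ and $\dagger$. The relation $v^*zv=z$ shows
  that $\psi'$ sends $U$ to unitary elements, so $\psi'$ commutes with
  $*$. Commuting with both $*$ and $\dagger$, it commutes with complex
  conjugation, and so restricts to the real algebras.
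\end{proof}

\subsection{Rational endomorphism algebras}

\begin{thm}\label{thm:rational}
  If $p$ is large and \eqref{eq:cong} holds, then for every field
  $K\subset L\subset\Qb$ the following statements are true.
  \begin{enumerate}
  \item If $\End^0_L(A)$ and $\End^0_L(B)$ are split, there is an
    embedding $\End^0_L(A)\to\End^0_L(B)$.
  \item If $\End^0_L(B)$ is commutative, there is an embedding
    $\End^0_L(A)\to\End^0_L(B)$, which is $\Gal(L/K)$-equivariant if
    $L/K$ is Galois.
  \end{enumerate}
\end{thm}

\begin{proof}
  Let $L_B$ be the field of definition of the endomorphisms of $B$. By
  Theorem~\ref{thm:real}, those of $A$ are also defined over $L_B$. So
  we may replace $L$ by $L\cap L_B$. This leaves finitely many fields,
  and we treat them one at a time.

  Put $R=\End^0_L(A)$ and $R'=\End^0_L(B)$. Let $Z$ and $Z'$ be their
  centers, and let $I$ and $J$ be the sets of algebra homomorphisms from
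  $Z$ and $Z'$ to $\Qb$. Write
  \[
    R\otimes\Qb=\prod_{i\in I}M_{n_i}(\Qb),\qquad
    R'\otimes\Qb=\prod_{j\in J}M_{m_j}(\Qb).
  \]
  There are corresponding isotypic decompositions of $\Gal_L$-modules
  \[
    V_p(A)\otimes\Qb_p=\bigoplus_{i\in I}V_i^{n_i},\qquad
    V_p(B)\otimes\Qb_p=\bigoplus_{j\in J}W_j^{m_j}.
  \]
  By Lemma~\ref{lemma:finite}(1), the reductions $\overline W_j$ are
  irreducible and pairwise non-isomorphic. So \eqref{eq:cong} determines
  integers $c_{ij}\ge0$ with
  \begin{equation}\label{eq:mult}
    \overline V_i^{\,\mathrm{ss}}\simeq\bigoplus_j\overline W_j^{\,c_{ij}},
    \qquad \sum_in_ic_{ij}=m_j.
  \end{equation}
  We claim that $c_{si,sj}=c_{ij}$ for all $s\in\Gal_\Q$, where $s$ acts
  on $I$ and $J$ by composition.

  Let $\q\nmid p$ be a prime of $L$ of good reduction for $A$. The
  linear form $z\mapsto\Tr(z\Frob_\q\mid V_p(A))$ on $Z$ has rational
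  values and is independent of $p$, since $z\Frob_\q$ acts as an element
  of the endomorphism algebra of the reduction. Hence there is
  $a_\q\in Z$, independent of $p$, such that
  $\Tr(\Frob_\q\mid V_i)=i(a_\q)$ for all $i$. Define $b_\q\in Z'$ in
  the same way. By Chebotarev's theorem and the linear independence of
  irreducible characters, there is a finite set $T$ of primes of $L$,
  depending only on $B$ and $L$, such that the vectors
  $(j(b_\q))_{\q\in T}$, for $j\in J$, are linearly independent. We
  choose these primes above primes of good reduction of $B/K$.

  Let $\q\in T$. By Proposition~\ref{prop:semistable} with $E=\Q$, the
  variety $A$ is semistable at $\q$. If its reduction were bad, a
  Frobenius element would have an eigenvalue on $V_p(A)$ which is a root
  of unity of degree at most $\dim A$. This eigenvalue would be
  congruent to a Frobenius eigenvalue of $B$, which has absolute value
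  $\sqrt{\Nq}$. Their difference would be a non-zero algebraic integer
  whose norm is bounded and divisible by $p$, which is impossible for
  large $p$. So $A$ has good reduction at $\q$. Likewise, the algebraic
  integer $i(a_\q)-\sum_jc_{ij}\,j(b_\q)$ has bounded degree and bounded
  conjugates, and by \eqref{eq:mult} its norm is divisible by $p$. For
  large $p$ we get
  \[
    i(a_\q)=\sum_jc_{ij}\,j(b_\q)\qquad(i\in I,\ \q\in T).
  \]
  Apply $s$ and compare with the same identity for $si$. By the choice
  of $T$, the claim follows.

  To prove (1), let $P_i$ be the simple left modules of $R\otimes\Qb$,
  and $Q_j$ the simple right modules of $R'\otimes\Qb$. The bimodule
  $\bigoplus_{i,j}(P_i\otimes Q_j)^{c_{ij}}$ has $\Gal_\Q$-invariant
  multiplicities, and the algebra $R\otimes(R')^{\mathrm{op}}$ is split.
  So the bimodule is of the form $Y\otimes\Qb$ for an $(R,R')$-bimodule
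  $Y$. By \eqref{eq:mult}, $Y$ is free of rank one as a right
  $R'$-module. The left action therefore gives a homomorphism
  $R\to\End_{R'}(Y)\simeq R'$. It is injective, because for each $i$
  some $c_{ij}$ is non-zero.

  In case (2) all $m_j$ are equal to $1$. By \eqref{eq:mult}, for each
  $j$ there is a unique $i=\pi(j)$ with $c_{ij}\ne0$, and for this index
  $n_i=1$. The map $\pi:J\to I$ is surjective, so $R=Z$. By the claim,
  $\pi$ commutes with $\Gal_\Q$, hence it comes from an embedding
  $Z\to Z'$. If $L/K$ is Galois, each $\sigma\in\Gal_K$ permutes $I$ and
  $J$ through its action on $Z$ and $Z'$, and these permutations replace
  $V_i$ and $W_j$ by the conjugate representations of $\Gal_L$. They
  preserve the multiplicities $c_{ij}$, so they commute with $\pi$.
\end{proof}

\begin{coro}\label{coro:dim3}
  Suppose that $\dim B\le3$, that $p$ is large and that \eqref{eq:cong}
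  holds. Then $\End^0_L(A)$ embeds in $\End^0_L(B)$ for every $L$ such
  that no simple factor of $B$ over $L$ is a surface whose algebra of
  $L$-endomorphisms is a quaternion algebra.
\end{coro}

\begin{proof}
  As before, we may assume that $L\subset L_B$. Let $C/L$ be simple of
  dimension at most $3$, with $D=\End^0_L(C)$ not commutative. Since
  $\dim_\Q D$ divides $2\dim C$, the variety $C$ is a surface and $D$ is
  a quaternion algebra over $\Q$. In particular $\End^0_L(B)$ is split.

  Suppose that such a $C$ is a factor of $A$ over $L$. The algebra $D$
  cannot act on the rational cocharacter group of a torus of dimension
  $1$ or $2$, so $C$ has good reduction wherever it is semistable. By
  Proposition~\ref{prop:semistable}, applied over $L$, it has good
  reduction wherever $B$ does. By Lemma~\ref{lemma:finite}(2), it is a
  factor of $B$ over $L$, contrary to the hypothesis. Hence
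  $\End^0_L(A)$ is split, and Theorem~\ref{thm:rational}(1) applies.
\end{proof}

\begin{remark}
  Let $B/K$ be a fake elliptic curve, so that $\End^0_K(B)=D$ is an
  indefinite quaternion division algebra, and let $A$ be the square of
  an elliptic curve. There is no embedding $M_2(\Q)\to D$. A rational
  version of Theorem~\ref{thm:real} would therefore say that
  \eqref{eq:cong} cannot hold for large $p$. The real version gives no
  information here, since $D\otimes\R\simeq M_2(\R)$. Nor does
  Lemma~\ref{lemma:lie}, since $K$ splits $D$. We leave this case open.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BT} F. Bruhat and J. Tits, \emph{Groupes r\'eductifs sur un
  corps local. I}, Publ. Math. IH\'ES 41 (1972), 5--251.

\bibitem{Car} H. Carayol, \emph{Sur les repr\'esentations $l$-adiques
  associ\'ees aux formes modulaires de Hilbert}, Ann. Sci. \'Ecole Norm.
  Sup. 19 (1986), 409--468.

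\bibitem{Edi} B. Edixhoven, \emph{N\'eron models and tame ramification},
  Compositio Math. 81 (1992), 291--306.

\bibitem{Fal} G. Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche
  Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. 73 (1983), 349--366.

\bibitem{FFG} F. Fit\'e, E. Florit and X. Guitart, \emph{Abelian
  varieties genuinely of $\GL_n$-type}, arXiv:2412.21183.

\bibitem{FKRS} F. Fit\'e, K. S. Kedlaya, V. Rotger and A. V. Sutherland,
  \emph{Sato--Tate distributions and Galois endomorphism modules in
  genus 2}, Compositio Math. 148 (2012), 1390--1442.

\bibitem{GPV} F. Golfieri Madriaga, A. Pacetti and L. Villagra
  Torcomian, \emph{On endomorphism algebras of $\GL_2$-type abelian
  varieties and Diophantine applications}, arXiv:2211.16334.

\bibitem{SGA7} A. Grothendieck, \emph{Mod\`eles de N\'eron et
  monodromie}, SGA 7 I, Expos\'e IX, Lecture Notes in Math. 288,
  Springer, 1972.

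\bibitem{MW} D. W. Masser and G. W\"ustholz, \emph{Refinements of the
  Tate conjecture for abelian varieties}, in Abelian varieties
  (Egloffstein, 1993), de Gruyter, 1995, 211--223.

\bibitem{Ray} M. Raynaud, \emph{Sch\'emas en groupes de type
  $(p,\dots,p)$}, Bull. Soc. Math. France 102 (1974), 241--280.

\bibitem{Rib76} K. A. Ribet, \emph{Galois action on division points of
  abelian varieties with real multiplications}, Amer. J. Math. 98
  (1976), 751--804.

\bibitem{Rib80} K. A. Ribet, \emph{Twists of modular forms and
  endomorphisms of abelian varieties}, Math. Ann. 253 (1980), 43--62.

\bibitem{Rib81} K. A. Ribet, \emph{Endomorphism algebras of abelian
  varieties attached to newforms of weight 2}, in S\'eminaire de
  Th\'eorie des Nombres, Paris 1979--80, Progr. Math. 12, Birkh\"auser,
  1981, 263--276.

\bibitem{Rib04} K. A. Ribet, \emph{Abelian varieties over $\Q$ and
  modular forms}, in Modular curves and abelian varieties, Progr. Math.
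  224, Birkh\"auser, 2004, 241--261.

\bibitem{SS} M. H. \c{S}eng\"un and S. Siksek, \emph{On the asymptotic
  Fermat's last theorem over number fields}, Comment. Math. Helv. 93
  (2018), 359--375.

\bibitem{Ser} J.-P. Serre, \emph{On the mod $p$ reduction of orthogonal
  representations}, arXiv:1708.00046.

\bibitem{ST} J.-P. Serre and J. Tate, \emph{Good reduction of abelian
  varieties}, Ann. of Math. 88 (1968), 492--517.

\bibitem{Sil} A. Silverberg, \emph{Fields of definition for
  homomorphisms of abelian varieties}, J. Pure Appl. Algebra 77 (1992),
  253--262.

\end{thebibliography}

\end{document}
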